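\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\heading}[2]{\vspace{5mm}\begin{center}#1 {\it #2}\end{center}\nopagebreak\vspace{2mm}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\baselineskip=17pt

\begin{center}
{\bf Primitive divisors of Lucas and Lehmer sequences: \\
a short proof of Voutier's bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{}{Abstract}

We give a short proof of Voutier's theorem that, in a Lucas or Lehmer
sequence, every term of index greater than $30\,030$ has a primitive divisor.
The proof is self-contained and needs no computer.

\begin{center}
\rule{5.0cm}{0.3mm}
\end{center}

\heading{1.}{Introduction}

The known proofs that late terms of Lucas and Lehmer sequences have primitive
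divisors rest on the theory of linear forms in logarithms and, where the bound
is of moderate size, on extensive computation. The purpose of this article is
to obtain Voutier's bound directly, from the estimation of one determinant.

Throughout, $\al$ and $\be$ are complex numbers for which $(\al+\be)^2$ and
$\al\be$ are coprime non-zero rational integers and $\be/\al$ is not a root of
unity. In particular they are algebraic integers. Their {\it Lehmer sequence}
consists of the rational integers
\[
u_n=\frac{\al^n-\be^n}{\al-\be}\quad(n\text{ odd}),\qquad
u_n=\frac{\al^n-\be^n}{\al^2-\be^2}\quad(n\text{ even}).
\]
When $\al+\be\in\bbZ$, using the first formula for every $n$ gives their
{\it Lucas sequence}. A prime factor of $u_n$ is a {\it primitive divisor} if
it is prime to $(\al-\be)^2u_2\cdots u_{n-1}$ in the Lucas case, or to
$(\al^2-\be^2)^2u_3\cdots u_{n-1}$ in the Lehmer case.

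Real sequences were dealt with by Carmichael \cite{Carm}, Ward \cite{Ward} and
Durst \cite{Durst}. In general, Schinzel \cite{Sch} showed that the indices of
terms without a primitive divisor are absolutely bounded, and Stewart
\cite{Stew} gave an explicit bound. Voutier lowered it to $2\cdot10^{10}$ in
\cite{Vout2} and then proved the following result in \cite{Vout3}.

\begin{theorem}
\label{thm:main}
Let $(u_n)$ be a Lucas or Lehmer sequence. If $n>30\,030$, then $u_n$ has a
primitive divisor.
\end{theorem}

His proof starts from the main theorem of Laurent, Mignotte and Nesterenko
\cite{LMN}, whose parameters are chosen afresh. It takes the sequences of small
height from a computer search in \cite{Vout2}, uses explicit estimates from
prime number theory, and ends with a machine check of more than $100\,000$
values of $n$. Bilu, Hanrot and Voutier \cite{BHV} later reached the optimal
bound $30$, with the help of further estimates for linear forms and the
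solution by computer of many Thue equations. We do not recover that bound.

We use none of these results. The one Diophantine input is the following
inequality, which we prove from first principles.

\begin{theorem}
\label{thm:lb}
Let $\gamma=e^{2\pi i\theta}$, with $\theta$ real, lie in an imaginary
quadratic field and not be a root of unity. Let $Q\geq2$ be a rational integer
such that $Q\gamma$ is an algebraic integer. If $k$ and $n$ are coprime
integers and $n>30\,030$, then
\[
|n\theta-k|>Q^{-10\sqrt n}.
\]
\end{theorem}

The method is Laurent's method of interpolation determinants \cite{Laur}. From
\cite{LMN} we borrow the use of binomial coefficients (an idea of Fel'dman),
the use of the numbers $\pm\gamma^r$, and Nesterenko's argument for the zero
estimate. Expanding in Chebyshev polynomials rather than in powers is a device
that appears in recent work of Lombardo \cite{Lomb}.

Three things make the proof short. First, the interpolation points are indexed
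by pairs $(r,s)$ in a parallelogram along the line $s+2kr/n=0$, and not in a
rectangle as in \cite{LMN}. This removes the term in $|\log\gamma|$ which
dominates the estimate of \cite[Lemma~1]{Vout3} at small heights, so all
heights can be treated together. Second, we ask only for an exponent of order
$\sqrt n$, not $\log^2n$. Seven exponential functions then suffice for every
$n$, and there is nothing to optimize. Third, $\gamma$ can be very near only
one root of the cyclotomic polynomial, as is also exploited in
\cite{Vout2,BHV}. Hence Theorem~\ref{thm:lb} is applied once, and not once for
each of many divisors of $n$.

\heading{2.}{A Linear Form in Two Logarithms}

This section is devoted to Theorem~\ref{thm:lb}. Put $\ep=n\theta-k$ and
\[
\rho=\lceil n^{1/4}\rceil,\quad S=\lfloor4\log_2Q\rfloor,\quad
K=\rho S,\quad N=7K,\quad X=(S+1)/2.
\]
Since $n>13^4$ and $Q\geq2$, we have $\rho\geq14$, $S\geq4$ and $N\geq392$.
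Consequently
\begin{equation}
\label{eq:par}
100\rho<(\rho-1)^4<n\leq\rho^4,\qquad
2^S\leq Q^4<2^{S+1}\leq2^{5S/4}.
\end{equation}

By a {\it point} we mean a pair $(r,s)\in\bbZ^2$, together with the numbers
\begin{equation}
\label{eq:xy}
x=s+\frac{2kr}{n},\qquad
y=(-1)^s\gamma^r=e^{\pi ix}\,e^{2\pi ir\ep/n}.
\end{equation}
When two points are added, their values of $x$ are added and their values of
$y$ are multiplied. Consider the matrix
\begin{equation}
\label{eq:matrix}
\left(\frac{x^j}{j!}\,y^{\ell}\right),
\end{equation}
with one row for each point satisfying $|r|\leq4\rho$ and $|x|\leq X$, and one
column for each of the $N$ pairs of integers $(j,\ell)$ with $0\leq j<K$ and
$|\ell|\leq3$.

\heading{2.1.}{The zero estimate}

\begin{lemma}
\label{lem:rank}
The matrix \eqref{eq:matrix} has rank $N$.
\end{lemma}

\begin{proof}
Otherwise there are a non-empty set $J\subseteq\{-3,\ldots,3\}$ and non-zero
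polynomials $P_\ell$ ($\ell\in J$) of degree less than $K$ such that
\begin{equation}
\label{eq:rel}
\sum_{\ell\in J}P_\ell(x)y^\ell=0
\quad\text{at all points with $|r|\leq4\rho$ and $|x|\leq X$.}
\end{equation}
For each $a\in\{-3,\ldots,3\}$ choose a point with $r=a$ whose values
$x_a,y_a$ satisfy $|x_a|\leq1/2$. The seven numbers $y_a=\pm\gamma^a$ are
distinct, because $\gamma$ is not a root of unity. So the $7\times7$
Vandermonde matrix $(y_a^\ell)$ is invertible, and there is a set $I$ with
$|I|=|J|$ and $\det(y_a^\ell)_{a\in I,\ell\in J}\neq0$. The polynomial
\[
D(T)=\det\left(P_\ell(T+x_a)\,y_a^\ell\right)_{a\in I,\,\ell\in J}
\]
has degree less than $7K=N$. It is not zero, since its coefficient in degree
$\sum\deg P_\ell$ is $\det(y_a^\ell)_{a\in I,\ell\in J}$ times the product of
the leading coefficients of the $P_\ell$.

Now take any point with $|r|\leq4\rho-3$ and $|x|\leq S/2$. Adding the chosen
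points to it, we get from \eqref{eq:rel}
\[
\sum_{\ell\in J}P_\ell(x+x_a)\,y_a^\ell\,y^\ell=0\qquad(a\in I),
\]
and so $D(x)=0$. Each $r$ gives at least $S$ such points, so there are at least
$(8\rho-5)S>N$ in all. Their values of $x$ are distinct. Indeed, if $(r,s)$ and
$(r',s')$ give the same value, then $n$ divides $2(r-r')$, while
$|2(r-r')|<16\rho<n$; thus $r=r'$ and $s=s'$. So $D$ has too many zeros.
\end{proof}

We fix a non-zero $N\times N$ minor $\Delta$ of \eqref{eq:matrix}.

\heading{2.2.}{Two bounds for the determinant}

\begin{lemma}
\label{lem:lower}
We have $|\Delta|\geq\rho^{-2N(K-1)}\,2^{-15K^2}$.
\end{lemma}

\begin{proof}
Multiply column $(j,\ell)$ by $n^j$, so that its entries become
$(nx)^jy^\ell/j!$. Adding multiples of the columns $(j',\ell)$ with $j'<j$, we
may replace these entries by $\binom{nx}{j}y^\ell$. The binomial coefficient is
a rational integer, as $nx\in\bbZ$. Both $Q\gamma$ and its complex conjugate
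$Q\gamma^{-1}$ are algebraic integers, and therefore so is
$Q^{4\rho|\ell|}y^\ell$. Since $\sum_{|\ell|\leq3}|\ell|=12$, it follows that
\[
n^{N(K-1)/2}\,Q^{48\rho K}\,\Delta
\]
is a non-zero integer of an imaginary quadratic field. Its absolute value is
thus at least $1$. By \eqref{eq:par}, $n\leq\rho^4$ and
$Q^{48\rho K}\leq2^{15S\rho K}=2^{15K^2}$.
\end{proof}

\begin{lemma}
\label{lem:upper}
If $|\ep|\leq\rho^{-N}$, then $|\Delta|\leq\rho^{-N(N-1)/2}\,e^{17K^2}$.
\end{lemma}

\begin{proof}
Fix a column $(j,\ell)$ and let $f(z)=z^je^{\pi i\ell z}/j!$. For
$|z|\leq K/\pi$,
\[
|f(z)|\leq e^{|z|+\pi|\ell z|}\leq M_\ell,\qquad\text{where }
M_\ell=e^{(|\ell|+1/3)K}.
\]
The function $f\left(X(w+w^{-1})/2\right)$ has a Laurent expansion
$\sum_{m\in\bbZ}c_mw^m$, valid for $w\neq0$, in which $c_{-m}=c_m$. On the
circle $|w|=\rho$ the argument of $f$ has absolute value at most
\[
\frac{S+1}{4}\,\rho\,(1+\rho^{-2})\leq\frac5{16}\cdot\frac{197}{196}\,K<\frac K\pi.
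\]
Cauchy's inequality therefore gives $|c_m|\leq M_\ell\,\rho^{-m}$ for $m\geq0$.

In each row write $x=X\cos\psi$ with $\psi$ real. Then
\[
f(x)=c_0+2\sum_{m\geq1}c_m\cos m\psi,
\]
and the terms with $m\geq N$ contribute at most $3M_\ell\,\rho^{-N}$ in
absolute value. By \eqref{eq:xy}, the entry of our column in this row is
$f(x)e^{2\pi i\ell r\ep/n}$. As $|x|\leq X<K/\pi$, it differs from $f(x)$ by at
most
\[
M_\ell\cdot24\pi\rho|\ep|/n\leq M_\ell\,\rho^{-N}.
\]
The column is thus a sum of vectors $V_0+\cdots+V_N$, where the entries of
$V_m$ are bounded by $4M_\ell\,\rho^{-m}$. For $m<N$, the vector $V_m$ is a
multiple of the vector with entries $\cos m\psi$, which does not depend on
$(j,\ell)$.

By multilinearity, $\Delta$ is a sum of $(N+1)^N$ determinants, one for each
way of choosing an index $m$ in every column. Such a determinant vanishes if
some $m<N$ is chosen twice. Otherwise the chosen indices add up to at least
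$0+1+\cdots+(N-1)$. The product of the $M_\ell$ over all $N$ columns is
$e^{43K^2/3}$, so
\[
|\Delta|\leq(N+1)^N\,N!\,4^N\,e^{43K^2/3}\,\rho^{-N(N-1)/2}.
\]
Finally $(N+1)^NN!\,4^N\leq N^{3N}$ and, as $N\geq392$ and $\log392<6$,
\[
3N\log N=147K^2\,\frac{\log N}{N}\leq\frac{147\cdot6}{392}K^2=\frac94K^2.
\]
The lemma follows because $43/3+9/4<17$.
\end{proof}

\heading{2.3.}{Proof of Theorem~\ref{thm:lb}}

Suppose that $|\ep|\leq\rho^{-N}$. Since
\[
\frac{N(N-1)}2-2N(K-1)=\frac{21K(K+1)}2>\frac{21K^2}2,
\]
Lemmas~\ref{lem:lower} and \ref{lem:upper} together give
\[
\frac{21}{2}\log\rho<15\log2+17<27.4.
\]
This is false, for $\rho\geq14$ and $(21/2)\log14>27.7$. Hence, by
\eqref{eq:par},
\[
|\ep|>\rho^{-7\rho S}\geq Q^{-28\rho\log_2\rho}.
\]
For $\rho\geq14$ we have $\rho\leq\frac{14}{13}(\rho-1)$ and
$\log_2\rho\leq\frac4{13}(\rho-1)$. Therefore
$28\rho\log_2\rho<10(\rho-1)^2<10\sqrt n$, which proves the theorem. \qed

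\heading{3.}{Preliminaries to the Proof of Theorem~\ref{thm:main}}

Let $\Phi_n$ be the $n$-th cyclotomic polynomial, $\varphi$ Euler's function,
$\mu$ the M\"obius function and $\omega(n)$ the number of distinct primes
dividing $n$. For $n\geq3$ and $\gamma$ not a root of unity,
\begin{equation}
\label{eq:mob}
\Phi_n(\gamma)=\prod_{m\mid n}\left(\gamma^{n/m}-1\right)^{\mu(m)},
\end{equation}
and each of the exponents $1$ and $-1$ occurs $W=2^{\omega(n)-1}$ times. The
first lemma says that the factors of \eqref{eq:mob} which may be very small
cancel, except possibly for one.

\begin{lemma}
\label{lem:cyc}
Let $n\geq3$ and $\gamma=e^{2\pi i\theta}$, with $\theta$ real and irrational.
Write $n\theta=k+\ep$, where $k\in\bbZ$ and $|\ep|\leq1/2$. Then
\[
|\Phi_n(\gamma)|\geq(2n)^{-W}|2\ep|^{\sigma},
\]
where $\sigma=1$ if $\gcd(k,n)=1$, and $\sigma=0$ otherwise.
\end{lemma}

\begin{proof}
For $m\mid n$, let $\delta_m$ be the distance from $(k+\ep)/m$ to $\bbZ$. Then
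$4\delta_m\leq|\gamma^{n/m}-1|\leq2\pi\delta_m$. If $m\mid k$, then
$\delta_m=|\ep|/m$, and if not, then $1/(2m)\leq\delta_m\leq1/2$. So
$|\gamma^{n/m}-1|$ equals $\lambda_m|2\ep|$ in the first case and $\lambda_m$
in the second, where $2/n\leq\lambda_m\leq4$. In \eqref{eq:mob} the
$\lambda_m$ contribute at least $(2/n)^W4^{-W}$, and $|2\ep|$ appears with the
exponent $\sum_{m\mid\gcd(k,n)}\mu(m)=\sigma$.
\end{proof}

\begin{lemma}
\label{lem:arith}
If $n>30\,030$, then $\varphi(n)>32\sqrt n$ and $(2n)^W<2^{3\sqrt n}$.
\end{lemma}

\begin{proof}
Recall that $30\,030=2\cdot3\cdot5\cdot7\cdot11\cdot13$ and
$\varphi(30\,030)=5760$. Write $n=30\,030\,t^4$ with $t>1$, so that
$173t^2<\sqrt n<174t^2$, and let $c=\max(0,\omega(n)-6)$. Then
$n\geq30\,030\cdot17^c$, whence $2^c\leq t$. The $i$-th smallest prime factor
of $n$ is at least the $i$-th prime, so
\[
\varphi(n)\geq\frac{5760}{30\,030}\,2^{-c}\,n\geq5760\,t^3>32\sqrt n.
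\]
Also $W\leq32\cdot2^c\leq32t$ and $\log_2(2n)<16+4\log_2t\leq16t$. Hence
$W\log_2(2n)<512t^2<3\sqrt n$.
\end{proof}

From now on $\gamma=\be/\al$. It is a root of
$\al\be T^2-(\al^2+\be^2)T+\al\be\in\bbZ[T]$, so its degree is at most two. For
$n\geq3$ put
\[
F_n=\al^{\varphi(n)}\Phi_n(\gamma).
\]
This is a symmetric form in $\al$ and $\be$ of even degree with integer
coefficients, and hence an integer polynomial in $(\al+\be)^2$ and $\al\be$. So
$F_n$ is a non-zero rational integer, and it divides $u_n$ in both the Lucas
and the Lehmer case. The next lemma is classical (see \cite[Section~5]{Stew}).
We include a proof for completeness.

\begin{lemma}
\label{lem:crit}
If $n>27$ and $u_n$ has no primitive divisor, then $F_n$ divides $n$.
\end{lemma}

\begin{proof}
Let $p$ be a prime factor of $F_n$, and $v$ a valuation of $\bbQ(\al,\be)$ with
$v(p)=1$. On $\bbQ(\gamma)$ it takes values in $\frac12\bbZ$, and its residue
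field there has at most $p^2$ elements. As $p$ divides $u_n$ but is not
primitive, $v(\al^m-\be^m)>0$ for $m=n$ and also for some $m$ with $0<m<n$. It
follows that $v(\al)=v(\be)=0$, since otherwise both would be positive,
contrary to the coprimality of $(\al+\be)^2$ and $\al\be$. So the order $d$ of
$\gamma$ in the residue field is a proper divisor of $n$, and $d<p^2$.

Let $q$ be any prime factor of $n/d$ and put $\xi=\gamma^{n/q}-1$, so that
$v(\xi)>0$. Since $\Phi_n(T)$ divides $(T^n-1)/(T^{n/q}-1)$ in $\bbZ[T]$,
\begin{equation}
\label{eq:val}
0<v(F_n)\leq v\left(q+\binom q2\xi+\cdots+\xi^{q-1}\right).
\end{equation}
This forces $q=p$. Thus $n=dp^b$ with $b\geq1$. If $v(\eta-1)>0$, then
$v(\eta^p-1)>v(\eta-1)$. Applying this $b-1$ times, starting from
$\eta=\gamma^d$, gives $v(\xi)\geq b/2$. From $p^{b+2}>n>27$ we see that
$(p,b)$ is none of $(2,1)$, $(2,2)$, $(3,1)$, and so $(p-1)b>2$. Every term
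after the first on the right of \eqref{eq:val} therefore has valuation greater
than $1$. Hence $v(F_n)\leq1\leq v(n)$.
\end{proof}

\heading{4.}{Proof of Theorem~\ref{thm:main}}

Let $n>30\,030$. By symmetry we may take $|\al|\geq|\be|$. Put $Q=|\al|^2$. We
claim that
\begin{equation}
\label{eq:claim}
Q\geq2\qquad\text{and}\qquad|\Phi_n(\gamma)|\geq Q^{-13\sqrt n}.
\end{equation}
The numbers $A=(\al+\be)^2$ and $B=(\al-\be)^2$ are non-zero rational integers,
and $(1+\gamma)/(1-\gamma)$ is a square root of $A/B$.

Suppose first that $AB>0$. Then $\gamma$ is real, so
$|\al|-|\be|=|\al\pm\be|\geq1$ for a suitable sign. This gives
$Q\geq|\al\be|+|\al|\geq2$. It also gives
\[
1/|\al|\leq1-|\gamma|\leq|\gamma^{n/m}-1|\leq2\qquad(m\mid n).
\]
By \eqref{eq:mob}, $|\Phi_n(\gamma)|\geq(2|\al|)^{-W}\geq Q^{-2W}$. Since
$W<3\sqrt n$ by Lemma~\ref{lem:arith}, the claim holds.

Suppose next that $AB<0$. Then $|\gamma|=1$ and $\gamma$ lies in the imaginary
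quadratic field $\bbQ(\sqrt{AB})$. Thus $Q=|\al\be|$ is a rational integer and
$Q\gamma=\pm\be^2$ is an algebraic integer. We cannot have $Q=1$, because the
integers of absolute value $1$ in such a field are roots of unity. So $Q\geq2$,
and Theorem~\ref{thm:lb} shows that $|2\ep|^\sigma\geq Q^{-10\sqrt n}$ in
Lemma~\ref{lem:cyc}. By Lemma~\ref{lem:arith}, $(2n)^{-W}\geq Q^{-3\sqrt n}$.
Hence \eqref{eq:claim} holds in this case too.

Combining \eqref{eq:claim} with Lemma~\ref{lem:arith}, we obtain
\[
|F_n|=Q^{\varphi(n)/2}\,|\Phi_n(\gamma)|>Q^{16\sqrt n-13\sqrt n}
\geq2^{3\sqrt n}>n.
\]
So $F_n$ does not divide $n$, and by Lemma~\ref{lem:crit}, $u_n$ has a
primitive divisor. \qed

\setlength{\baselineskip}{5mm}

\begin{thebibliography}{99}

\bibitem{BHV}
Yu. Bilu, G. Hanrot and P. M. Voutier, Existence of primitive divisors of Lucas
and Lehmer numbers (with an appendix by M. Mignotte),
{\it J. Reine Angew. Math.} {\bf 539} (2001), 75--122.

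\bibitem{Carm}
R. D. Carmichael, On the numerical factors of the arithmetic forms
$\al^n\pm\be^n$, {\it Ann. of Math.} {\bf 15} (1913), 30--70.

\bibitem{Durst}
L. K. Durst, Exceptional real Lehmer sequences,
{\it Pacific J. Math.} {\bf 9} (1959), 437--441.

\bibitem{Laur}
M. Laurent, Linear forms in two logarithms and interpolation determinants,
{\it Acta Arith.} {\bf 66} (1994), 181--199.

\bibitem{LMN}
M. Laurent, M. Mignotte and Yu. Nesterenko, Formes lin\'eaires en deux
logarithmes et d\'eterminants d'interpolation,
{\it J. Number Theory} {\bf 55} (1995), 285--321.

\bibitem{Lomb}
D. Lombardo, Interpolation determinants and the Lebesgue--Nagell equation
$a^2-D=b^p$, preprint (2026), arXiv:2609.23899.

\bibitem{Sch}
A. Schinzel, Primitive divisors of the expression $A^n-B^n$ in algebraic number
fields, {\it J. Reine Angew. Math.} {\bf 268/269} (1974), 27--33.

\bibitem{Stew}
C. L. Stewart, Primitive divisors of Lucas and Lehmer numbers, in
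{\it Transcendence Theory: Advances and Applications} (A. Baker and
D. W. Masser, eds.), Academic Press, 1977, 79--92.

\bibitem{Vout2}
P. M. Voutier, Primitive divisors of Lucas and Lehmer sequences, II,
{\it J. Th\'eor. Nombres Bordeaux} {\bf 8} (1996), 251--274.

\bibitem{Vout3}
P. M. Voutier, Primitive divisors of Lucas and Lehmer sequences, III,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 123} (1998), 407--419;
arXiv:1211.3108.

\bibitem{Ward}
M. Ward, The intrinsic divisors of Lehmer numbers,
{\it Ann. of Math.} {\bf 62} (1955), 230--236.

\end{thebibliography}

\end{document}
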